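\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator\asc{asc}
\DeclareMathOperator\des{des}
\DeclareMathOperator\plat{plat}
\DeclareMathOperator\udes{udes}
\DeclareMathOperator\im{Im}

\renewcommand{\S}{\mathfrak{S}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Multipermutations with prescribed plateaux]
{Multipermutations with prescribed plateaux: from partial
$\gamma$-positivity to real-rootedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

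\begin{abstract}
We show that, for every multiset, the descent polynomial of the permutations
with a prescribed number of plateaux has only real zeros. Lin, Ma and Zhang had
shown that these polynomials are $\gamma$-positive. Our theorem allows the
Stirling condition to be imposed on an arbitrary set of letters, and so it also
contains their partial $\gamma$-positivity theorem for generalized Stirling
permutations. Outside the Stirling case the trivariate enumerator need not be
stable, and the proof rests instead on an interlacing theorem for Hadamard
products. We also show that the zeros interlace when the number of plateaux, or
the multiplicity of one letter, changes by one.
\end{abstract}

\maketitle

\section{Introduction}

Let $\m=(m_1,\ldots,m_n)$ be a vector of positive integers with sum $m$, and let
$\S_{\m}$ be the set of all {\em multipermutations} of
$\{1^{m_1},\ldots,n^{m_n}\}$. Given $\pi=\pi_1\cdots\pi_m\in\S_{\m}$, put
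$\pi_0=\pi_{m+1}=0$. Each index $p\in\{0,1,\ldots,m\}$ is an {\em ascent}, a
{\em descent} or a {\em plateau} according as $\pi_{p+1}$ is larger than,
smaller than or equal to $\pi_p$. We count these indices by $\asc(\pi)$,
$\des(\pi)$ and $\plat(\pi)$. Thus $2113322$ has ascents $0,3$, descents $1,5,7$
and plateaux $2,4,6$. This paper concerns the zeros of the polynomials
$$
A_{\m,i}(t)=\sum_{\pi\in\S_{\m},\ \plat(\pi)=i}t^{\des(\pi)}
$$
and of their analogues for Stirling permutations.

We begin with what is known. A multipermutation satisfies the {\em Stirling
condition} at $j\in[n]=\{1,\ldots,n\}$ if no letter smaller than $j$ stands
between two copies of $j$. Those that satisfy it at every letter form the set
$\Q_{\m}$ of {\em generalized Stirling permutations}, introduced for
$\m=(2,\ldots,2)$ by Gessel and Stanley~\cite{gs}. When plateaux are ignored,
the descent polynomials of $\S_{\m}$ and $\Q_{\m}$ are real-rooted, by theorems
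of Simion~\cite{si} and Brenti~\cite{br} respectively. To record plateaux, set
$$
A_{\m}(x,y,z)=\sum_{\pi\in\S_{\m}}x^{\asc(\pi)}y^{\des(\pi)}z^{\plat(\pi)},
$$
and let $S_{\m}(x,y,z)$ be the same sum taken over $\Q_{\m}$.

A form of degree $d$ in $x,y$ is {\em $\gamma$-positive} if it is a nonnegative
combination of the forms $(xy)^j(x+y)^{d-2j}$; see~\cite{ath} for a survey. A
polynomial in $x,y,z$ is {\em partial $\gamma$-positive} if the coefficient of
each power of $z$ is such a form. The first half of the following statement is
the main theorem of~\cite{lmz0}, which settled a conjecture of Ma, Ma and
Yeh~\cite{mmy}. The second half was added in~\cite{lmz}.

\begin{theorem}[Lin, Ma and Zhang]\label{thm:lmz}
For every $\m$, the polynomial $S_{\m}(x,y,z)$ is partial $\gamma$-positive, and
so is $A_{\m}(x,y,z)$.
\end{theorem}

The assertion about $A_{\m}(x,y,0)$, which counts {\em Smirnov words}, goes back
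to Linusson, Shareshian and Wachs~\cite{lsw}. Yan, Huang and Yang~\cite{yhy}
proved the analogue of Theorem~\ref{thm:lmz} for quasi-Stirling permutations,
and Chen, Fu and Yan~\cite{cfy} interpreted the $\gamma$-coefficients of
$S_{\m}$ by means of trees.

For a symmetric form with nonnegative coefficients, real-rootedness is strictly
stronger than $\gamma$-positivity. In the Stirling case the stronger property
was derived in~\cite{lmz0} from the stability of $S_{\m}$, due to Haglund and
Visontai~\cite{hv}. This route is not available for $A_{\m}$. Indeed,
$$
A_{(2,2)}(x,y,z)=xy\bigl((x+y)z^2+2xyz+xy(x+y)\bigr)
$$
becomes $2(z^2+z+1)$ at $x=y=1$, so it is not stable. For Smirnov words of a
given length on a given alphabet, real-rootedness follows from the work of
Br\"and\'en and Vecchi~\cite{bv}, and also from an interlacing recurrence of
Leander, as Alexandersson~\cite{al} explains. Those results concern sums over
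all contents $\m$. For a fixed general $\m$, to our knowledge, only the
$\gamma$-positivity of the polynomials $A_{\m,i}(t)$ has been established.

We prove that all of them are real-rooted. The following notions allow us to
treat $\S_{\m}$ and $\Q_{\m}$ together.

\begin{Def}[Partially Stirling permutations]
For $T\subseteq[n]$, let $\Q_{\m,T}$ consist of those $\pi\in\S_{\m}$ that
satisfy the Stirling condition at every $j\in T$.
\begin{itemize}
\item A {\em $T$-partition} is a division of $[n]$ into intervals
$I_1<\cdots<I_k$, each contained in $T$ or disjoint from $T$.
\item Given a $T$-partition and $\ii=(i_1,\ldots,i_k)$, let $\Q_{\m,T}(\ii)$ be
the set of $\pi\in\Q_{\m,T}$ that have, for each $c\in[k]$, exactly $i_c$
plateaux $p$ with $\pi_p\in I_c$.
\item A descent $p$ of $\pi$ is {\em unbalanced} if the longest factor
$\pi_a\cdots\pi_p$ with all letters at least $\pi_p$ has $\pi_a>\pi_p$. We write
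$\udes(\pi)$ for the number of unbalanced descents.
\end{itemize}
For example, $2113322$ lies in $\Q_{(2,3,2),T}$ exactly when $2\notin T$, and
its only unbalanced descent is $7$.
\end{Def}

Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $\m$, a set $T\subseteq[n]$, a $T$-partition, and a vector $\ii$ for which
$\Q_{\m,T}(\ii)$ is nonempty. Then the polynomial
$$
\sum_{\pi\in\Q_{\m,T}(\ii)}t^{\des(\pi)}
$$
has only real zeros. Moreover, with $d=m+1-(i_1+\cdots+i_k)$,
\begin{equation}\label{eq:gamma}
\sum_{\pi\in\Q_{\m,T}(\ii)}x^{\asc(\pi)}y^{\des(\pi)}
=\sum_{j=1}^{\lfloor d/2\rfloor}\gamma_j(xy)^j(x+y)^{d-2j},
\end{equation}
where $\gamma_j=\#\{\pi\in\Q_{\m,T}(\ii):\udes(\pi)=0,\ \des(\pi)=j\}$, and
$\sum_j\gamma_jt^j$ has only real zeros as well.
\end{theorem}

Take $T=\emptyset$ and the single interval $[n]$. Together with Newton's
inequalities, the theorem gives the following.

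\begin{corollary}\label{cor:multi}
Every nonzero $A_{\m,i}(t)$ has only real zeros. Its coefficients form a
log-concave sequence, and so do its $\gamma$-coefficients.
\end{corollary}

\begin{remark}
Summing~\eqref{eq:gamma} over all $\ii$ with a given sum shows that the
enumerator of $\Q_{\m,T}$ by $(\asc,\des,\plat)$ is partial $\gamma$-positive
for every $T$. The cases $T=[n]$ and $T=\emptyset$ are the two halves of
Theorem~\ref{thm:lmz}. For $T=[n]$ and $k=1$ we also recover the
real-rootedness result of~\cite{lmz0}, and our $\gamma_j$ count the canonical
trees of~\cite{cfy}. The expansion~\eqref{eq:gamma} is a routine extension of
known group actions. The substance of Theorem~\ref{thm:main} is the statement
about zeros.
\end{remark}

Section~\ref{sec:main} is devoted to the proof of Theorem~\ref{thm:main}. We
first replace the plateau variable by $\lambda x+(1-\lambda)y+\omega$ with
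$0\le\lambda\le1$, which turns the enumerator into a Hadamard product. We show
that the coefficients of this product with respect to $\omega$ are real-rooted,
and then remove the term $\lambda x+(1-\lambda)y$ by a continuity argument.
Section~\ref{sec:int} derives interlacing relations among the $A_{\m,i}(t)$ and
an extension of Simion's theorem.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{A Hadamard product}
Throughout, we write
$$
\delta=x-y,\qquad K=\R[\delta,\omega],\qquad P=\R[x,y,\omega]=K[x],\qquad
D=\partial_x+\partial_y.
$$
The derivation $D$ is $K$-linear. Embed $P$ in $K[[q]]$ by $x=\delta/(1-q)$, so
that $y=qx$. To each $F\in P$ attach the sequence $\widehat F$ defined by
$$
\frac{F}{1-q}=\sum_{l\ge0}\widehat F(l)\,q^l.
$$
The sequence attached to $x^a$ is
$\delta^a\binom{l+a}{a}=\frac1{a!}\prod_{b=1}^a(\delta l+b\delta)$. Hence
$F\mapsto\widehat F$ is a $K$-linear bijection from $P$ onto the ring of
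polynomials in $\delta l$ over $K$, and we may define $F*G\in P$ by
$$
\widehat{F*G}(l)=\widehat F(l)\,\widehat G(l).
$$
This product is commutative, associative and $K$-bilinear, with identity $1$. It
maps forms of degrees $a$ and $b$ to a form of degree $a+b$, and it preserves
$\R[x,y]$. In particular $\partial_\omega$ obeys the Leibniz rule for $*$. This
is a homogeneous version of the Hadamard product studied by Wagner~\cite{w1};
see also~\cite{bfj}.

For $\ell\in x+K$ and $s\ge1$, define the operator
$$
\mathsf T_{s,\ell}=\sum_{b=1}^{s}\binom{s-1}{b-1}(xy)^b\ell^{\,s-b}\frac{D^b}{b!}.
$$
It will describe the insertion of $s$ copies of a new largest letter. Part~(4)
below is an operator form of the generating function of Carlitz, Scoville and
Vaughan~\cite{csv}.

\begin{lemma}\label{lem:had}
For $F,G,F_1,\ldots,F_r\in P$ the following hold.
\begin{enumerate}
\item $(xyD+x)(F*G)=\bigl((xyD+x)F\bigr)*G$.
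\item The product $*$ is compatible with the exchange of $x$ and $y$.
\item $y\cdot\bigl((xF_1)*\cdots*(xF_r)\bigr)
=x\cdot\bigl((yF_1)*\cdots*(yF_r)\bigr)$.
\item $\mathsf T_{s,\ell}(xG)=x\cdot\bigl((y\ell^{s-1})*G\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $K$-derivations $xyD$ and $\delta q\,\partial_q$ agree on $x$, hence on $P$.
It follows that $\Theta=xyD+y$ satisfies
$\widehat{\Theta F}(l)=\delta l\,\widehat F(l)$. Since $xyD+x=\Theta+\delta$,
this gives (1). It also shows that $F*G=LG$, where $L$ is the unique operator in
$K[\Theta]$ with $L1=F$. Exchanging $x$ and $y$ preserves $K$ and sends $\Theta$
to $\Theta+\delta$, so it preserves $K[\Theta]$. This gives (2).

Because $yF=q\cdot xF$, the sequence of $yF$ is that of $xF$ with a zero placed
in front. This shift commutes with termwise products, which proves (3).

For (4), put $w=xyt/(1-\ell t)$. Then
$1+\sum_{s\ge1}t^s\mathsf T_{s,\ell}=\sum_{b\ge0}w^bD^b/b!$ is the substitution
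$(x,y)\mapsto(x+w,y+w)$. It fixes $K$ and sends $q=y/x$ to $qR$, where
$$
R=\frac{1+(x-\ell)t}{1+(y-\ell)t}\in K[[t]].
$$
From $xG=\delta\sum_l\widehat G(l)q^l$ we therefore get
$$
\mathsf T_{s,\ell}(xG)=\delta\sum_{l\ge0}\widehat G(l)\bigl([t^s]R^l\bigr)q^l.
$$
For $G=1$ the left side is $xy\ell^{s-1}$. So $[t^s]R^l$ is the sequence
attached to $y\ell^{s-1}$, and (4) follows.
\end{proof}

A {\em link} is a linear form
$$
\ell=\mu x+(1-\mu)y+\varepsilon\omega,\qquad 0\le\mu\le1,\quad
\varepsilon\in\{0,1\}.
$$
It is {\em marked} if $\varepsilon=1$. The links $x$ and $y$ are {\em extreme},
and all other links, including all marked ones, are {\em inner}. Note that
$D\ell=1$ and $\ell-y=\mu\delta+\varepsilon\omega\in K$. If
$\Lambda=\ell_1\cdots\ell_s$ is a product of links and $G\in P$, then
\begin{equation}\label{eq:rec}
(s+1)\bigl((x\Lambda)*G\bigr)=(xyD+x)(\Lambda*G)
+\sum_{b=1}^s(\ell_b-y)\Bigl(\frac{x\Lambda}{\ell_b}*G\Bigr).
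\end{equation}
For $G=1$ this follows from $D\Lambda=\sum_b\Lambda/\ell_b$. The general case
then follows from Lemma~\ref{lem:had}(1) and $K$-bilinearity.

\subsection{Arguments of real-rooted forms}
Let $\RR$ be the set of nonzero forms $F\in\R[x,y]$ with nonnegative
coefficients such that $F(t,1)$ has only real zeros. Equivalently, $F$ is a
positive multiple of a product of unmarked links.

We evaluate forms at $(x,y)=(\xi,1)$, where $\xi$ runs over the open upper
half-plane $\HH$, and we put $\varphi=\arg\xi\in(0,\pi)$. An unmarked link has
its argument in $[0,\varphi]$. For $F\in\RR$, let $\arg F$ be the sum of the
arguments of its links, not reduced modulo $2\pi$. This is the continuous
determination of the argument of $F(\xi,1)$ on $\HH$ that tends to $0$ at the
positive real axis. Unless a point is specified, inequalities between arguments
are meant to hold on all of $\HH$. For $F,G\in\RR$ with $\deg G=\deg F+1$, write
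$$
F\prec G\quad\text{if}\quad \arg F\le\arg G\le\arg F+\varphi .
$$
If $F^\sigma(x,y)=F(y,x)$, then, as one checks link by link,
\begin{equation}\label{eq:swap}
(\arg F^\sigma)(\xi)=\varphi\deg F-(\arg F)(1/\bar\xi).
\end{equation}
Since $1/\bar\xi$ also has argument $\varphi$, the exchange of $x$ and $y$
preserves $\prec$.

\begin{lemma}\label{lem:arg}
\leavevmode
\begin{enumerate}
\item Let $F_1,\ldots,F_r\in\RR$ have the same degree, and suppose that their
arguments differ pairwise by at most $\varphi$. Then each nonzero nonnegative
combination $F$ of them lies in $\RR$, and
$\min_a\arg F_a\le\arg F\le\max_a\arg F_a$.
\item If $F\in\RR$ and $G=(xyD+x)F$, then $F\prec G$ and $\im(G/F)>0$ on $\HH$.
\end{enumerate}
Now let $X,U,V\in\RR$ satisfy $U-V=\delta X$.
\begin{enumerate}\setcounter{enumi}{2}
\item If $\arg U\ge\arg X$ and $\arg V\le\arg X+\varphi$, then
$\arg V\le\arg U$.
\item If $\arg V\le\arg U\le\arg V+\varphi$, then $X\prec U$ and $X\prec V$.
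\end{enumerate}
\end{lemma}

\begin{proof}
(1) At each $\xi$ the values of the $F_a$ lie in a sector of opening less than
$\pi$. So $F(\xi,1)\ne0$, and $F\in\RR$. The determination of the argument of
$F$ that lies between the minimum and the maximum is continuous and tends to $0$
as $\xi\to1$. Hence it equals $\arg F$.

(2) We have $G=xF+\sum_\ell xyF/\ell$, summed over the links of $F$ with
multiplicity. Each summand $H$ satisfies $F\prec H$, and $\im\xi>0$. Now
use~(1).

(3) Fix $\xi$. The claim is clear if $\arg U\ge\arg X+\varphi$ or
$\arg V\le\arg X$. Otherwise both $\arg U-\arg X$ and $\arg V-\arg X$ lie in
$[0,\varphi]$. Then $V/X=\alpha+\beta\xi$ with $\alpha,\beta\ge0$, and
$U/X=\alpha-1+(\beta+1)\xi$. The claim follows from
$\im\bigl((U/X)\overline{(V/X)}\bigr)=(\alpha+\beta)\im\xi\ge0$.

(4) The real rational function $h(\xi)=U/V$ has nonnegative imaginary part on
$\HH$, and its poles are nonpositive. Its partial fraction expansion therefore
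has the form
$$
h(\xi)=\alpha+\beta\xi-\sum_a\frac{c_a}{\xi+r_a},\qquad
\alpha\in\R,\quad \beta,c_a,r_a\ge0.
$$
Since $h(1)=1$, we obtain
$$
\frac XV=\frac{h(\xi)-h(1)}{\xi-1}=\beta+\sum_a\frac{c_a}{(1+r_a)(\xi+r_a)}.
$$
The right side has an argument in $[-\varphi,0]$. As in (1), this argument
equals $\arg X-\arg V$, so $X\prec V$. By~\eqref{eq:swap} the same reasoning
applies to $(X^\sigma,V^\sigma,U^\sigma)$, and it gives $X\prec U$.
\end{proof}

The next lemma is a special case of Wagner's theorem~\cite{w1}. We include its
short proof.

\begin{lemma}\label{lem:mon}
A $*$-product of monomials in $x,y$ belongs to $\RR$.
\end{lemma}

\begin{proof}
We use induction on the total degree. By symmetry it suffices to pass from
$X=(x^ay^b)*G\in\RR$ to $U=(x^{a+1}y^b)*G$. The first $b$ terms of the sequence
attached to $x^ay^b$ vanish, and so do those of $\widehat X$. Thus $y^b$ divides
$X$, and by symmetry $x^a$ divides $X$. Now~\eqref{eq:rec} reads
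$$
(a+b+1)U=(xyD+x+a\delta)X=(a+1)xX+\sum_\ell xyX/\ell,
$$
where $\ell$ runs over the links of $X/x^a$. Lemma~\ref{lem:arg}(1) gives
$U\in\RR$.
\end{proof}

\subsection{Hadamard products of links}
An {\em anchored product} is an expression $X=\Lambda_1*\cdots*\Lambda_r$, with
$r\ge0$, in which each $\Lambda_a$ is an ordinary product of links, at least one
of them extreme. By the links of $X$ we mean those of
$\Lambda_1,\ldots,\Lambda_r$, counted with multiplicity. For any $X\in P$, write
$X_i=[\omega^i]X$.

Suppose that $X$ is a $*$-product of products of links, anchored or not, with
$p$ marked links. By multilinearity and Lemma~\ref{lem:mon}, each $X_i$ is a
form with nonnegative coefficients, and $X_i\ne0$ exactly when $0\le i\le p$.

\begin{theorem}\label{thm:key}
Let $X$ be an anchored product with $p$ marked links. Then:
\begin{enumerate}
\item[(i)] $X_i\in\RR$ for $0\le i\le p$;
\item[(ii)] $X_{i+1}\prec X_i$ for $0\le i<p$;
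\item[(iii)] if $Z$ arises from $X$ by deleting one inner link, then
$Z_i\prec X_i$ whenever $Z_i\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call $(X,U,V)$ a {\em triple} if
$$
X=\Lambda*G,\qquad U=(x\Lambda)*G,\qquad V=(y\Lambda)*G,
$$
where $G$ is an anchored product and $\Lambda$ is any product of links, possibly
empty. Then $U$ and $V$ are anchored, although $X$ need not be. All three have
the same inner links, and $U_i-V_i=\delta X_i$. We prove (i)--(iii) together
with a fourth assertion:
\begin{enumerate}
\item[(iv)] {\em for a triple with $p$ marked links and $0\le i\le p$, the forms
$X_i,U_i,V_i$ lie in $\RR$, and $X_i\prec U_i$ and $X_i\prec V_i$.}
\end{enumerate}
We use induction on the number $N\ge0$ of inner links. Assume all four
assertions whenever there are fewer than $N$ inner links.

Once an inner link $\ell=\mu x+(1-\mu)y+\varepsilon\omega$ of $X$ has been
chosen, we let $Z$, $U'$ and $V'$ be the results of replacing it by $1$, $x$ and
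$y$ respectively. Then
\begin{equation}\label{eq:split}
X_i=\mu U'_i+(1-\mu)V'_i+\varepsilon Z_{i-1}.
\end{equation}

\smallskip
\noindent{\bf Step 1: assertions (i)--(iii).}
If $N=0$, then (i) is Lemma~\ref{lem:mon} and the other two are vacuous.
Otherwise choose any inner link. Then $Z$ is anchored, and $(Z,U',V')$ is a
triple with $N-1$ inner links. Let $0\le i\le p$. If $Z_i=0$, then
$U'_i=V'_i=0$ and $X_i=Z_{i-1}\in\RR$. If $Z_i\ne0$, then the inductive cases of
(ii) and (iv) give $Z_i\prec H$ for every nonzero term $H$ on the right
of~\eqref{eq:split}. By Lemma~\ref{lem:arg}(1), $X_i\in\RR$ and $Z_i\prec X_i$.
This proves (i) and (iii).

Differentiating with respect to $\omega$ gives $(i+1)X_{i+1}=\sum Z_i$, with one
term for each marked link. For $i<p$ every term satisfies $Z_i\prec X_i$, so
(ii) follows from Lemma~\ref{lem:arg}(1).

\smallskip
In the remaining steps $(X,U,V)$ is a triple with $N$ inner links and $p$ marked
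links, and $0\le i\le p$. By Step~1, $U_i,V_i\in\RR$.

\smallskip
\noindent{\bf Step 2: the form $X_i$.}
We claim that $X_i\in\RR$ and that, for every inner link of $\Lambda$,
\begin{equation}\label{eq:upper}
\begin{aligned}
\arg X_i&\le\arg U'_i+\varphi &&\text{if } U'_i\ne0,\\
\arg X_i&\le\arg U'_{i-1} &&\text{if } \varepsilon U'_{i-1}\ne0.
\end{aligned}
\end{equation}
If $\Lambda$ has no inner link, then either it has an extreme link or $X=G$. In
both cases $X$ is anchored and Step~1 applies. Otherwise choose an inner link of
$\Lambda$. Then $(Z,U',V')$ is a triple with $N-1$ inner links, and $U',V'$ are
anchored.

If $Z_i=0$, then $U'_i=0$ and
\begin{equation}\label{eq:top}
X_i=Z_{i-1}\prec U'_{i-1},
\end{equation}
which proves the claim. Suppose that $Z_i\ne0$. By (iv) and
Lemma~\ref{lem:arg}(3),
$$
\arg U'_i-\varphi\le\arg V'_i\le\arg U'_i.
$$
If $\varepsilon Z_{i-1}=0$, the claim now follows from~\eqref{eq:split} and
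Lemma~\ref{lem:arg}(1). If $\varepsilon Z_{i-1}\ne0$, then (ii) and (iv) give in
addition
$$
\arg U'_i-\varphi\le\arg U'_{i-1}-\varphi\le\arg Z_{i-1}
\le\arg V'_{i-1}\le\arg V'_i+\varphi .
$$
So the arguments of $U'_i$, $V'_i$ and $Z_{i-1}$ differ pairwise by at most
$\varphi$. Each of them is at most $\arg U'_{i-1}$, which in turn is at most
$\arg U'_i+\varphi$. The claim follows again from Lemma~\ref{lem:arg}(1).

\smallskip
\noindent{\bf Step 3: the inequality $\arg V_i\le\arg U_i$.}
Suppose that $\Lambda$ has $s$ links, $a$ of which equal $x$. The coefficient of
$\omega^i$ in~\eqref{eq:rec} is
\begin{equation}\label{eq:reci}
(s+1)U_i=(xyD+x)X_i+a\,\delta X_i
+\sum_{\ell}\bigl(\mu\,\delta U'_i+\varepsilon U'_{i-1}\bigr).
\end{equation}
Here $\ell$ runs over the inner links of $\Lambda$, and $\mu,\varepsilon,U'$
depend on $\ell$. Assign to $\delta=\xi-1$ its argument in $(\varphi,\pi)$, and
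to $\delta F$ the argument $\arg\delta+\arg F$. By Lemma~\ref{lem:arg}(2)
and~\eqref{eq:upper}, every nonzero term on the right of~\eqref{eq:reci} has
argument at least $\arg X_i$. As $\xi\to2$, all these arguments tend to $0$, and
so does $\arg U_i$. Hence $\arg U_i\ge\arg X_i$ for $\xi\in\HH$ near $2$.

Suppose that $\arg U_i=\arg X_i$ at some point $\xi\in\HH$, and consider an
inner link $\ell$ of $\Lambda$. Note that $U'$ arises from $U$ by deleting
$\ell$. If $U'_i\ne0$, then (iii), proved in Step~1, gives
$\arg U'_i\le\arg U_i=\arg X_i$ at this point. Together with (ii) for $U'$, this
shows that the nonzero terms contributed by $\ell$ have argument at most
$\arg X_i+\pi$. If $U'_i=0$, the same conclusion holds by~\eqref{eq:top}.

Now divide~\eqref{eq:reci} by $X_i$. At this point every term on the right has
nonnegative imaginary part, and the first has positive imaginary part by
Lemma~\ref{lem:arg}(2). But the left side is real, a contradiction. As $\HH$ is
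connected, we conclude that $\arg U_i>\arg X_i$ everywhere.

By Lemma~\ref{lem:had}(2), $(X^\sigma,V^\sigma,U^\sigma)$ is also a triple with
$N$ inner links. The inequality just proved, combined with~\eqref{eq:swap},
gives $\arg V_i<\arg X_i+\varphi$. Lemma~\ref{lem:arg}(3) now yields
$\arg V_i\le\arg U_i$.

\smallskip
\noindent{\bf Step 4: assertion (iv).}
Single out one extreme link in each factor of $G$, and call the remaining parts
of these factors $\Lambda_2,\ldots,\Lambda_r$. For
$e=(e_1,\ldots,e_r)\in\{x,y\}^r$, put
$$
W^e=(e_1\Lambda)*(e_2\Lambda_2)*\cdots*(e_r\Lambda_r).
$$
Two such products that differ in one coordinate of $e$ are the last two members
of a triple with $N$ inner links. By Step~3, changing a coordinate from $y$ to
$x$ does not decrease $\arg W^e_i$. On the other hand, Lemma~\ref{lem:had}(3)
gives
$$
\arg W_i^{(x,\ldots,x)}=\arg W_i^{(y,\ldots,y)}+\varphi .
$$
So all the numbers $\arg W^e_i$ lie in an interval of length $\varphi$. Both $U$
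and $V$ occur among the $W^e$, whence
$\arg V_i\le\arg U_i\le\arg V_i+\varphi$. Lemma~\ref{lem:arg}(4) gives (iv), and
the induction is complete.
\end{proof}

\subsection{Returning to multipermutations}
The next lemma carries real-rootedness from the planes
$z=\lambda x+(1-\lambda)y$ to the plane $z=0$. Multiple zeros are handled by a
perturbation due to Nuij~\cite{nu}.

\begin{lemma}\label{lem:plane}
Let $\Psi(x,y,z)$ be a form with nonnegative coefficients such that
$\Psi(x,y,\lambda x+(1-\lambda)y)\in\RR$ for all $\lambda\in[0,1]$. Then
$\Psi(x,y,\alpha x+\beta y)\in\RR\cup\{0\}$ whenever $\alpha,\beta\ge0$ and
$\alpha+\beta\le1$.
\end{lemma}

\begin{proof}
By Hurwitz's theorem we may assume that $\alpha,\beta>0$ and $\alpha+\beta<1$.
Let $d=\deg\Psi$, and put
$$
f(s,\lambda)=\Psi(s+1,s,s+\lambda),\qquad
\tau(\lambda)=\frac{\alpha-\lambda}{1-\alpha-\beta}.
$$
For $\lambda\in[0,1]$, the polynomial $f(\cdot,\lambda)$ has degree $d$, leading
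coefficient $\Psi(1,1,1)$, and all its zeros in $[-1,0]$. Also $\tau(0)>0$ and
$\tau(1)<-1$.

For $\eta>0$, the operator $1+\eta\partial_s$ preserves real-rootedness, lowers
the multiplicity of each zero by one, and creates only simple new zeros. Hence
$f_\eta=(1+\eta\partial_s)^df$ has simple real zeros
$s_1(\lambda)<\cdots<s_d(\lambda)$, which depend continuously on
$\lambda\in[0,1]$. For small $\eta$ they all lie strictly between $\tau(1)$ and
$\tau(0)$. So each of their $d$ disjoint graphs meets the graph of $\tau$. The
polynomial $f_\eta(\tau(\lambda),\lambda)$ thus has $d$ distinct real zeros. It
has degree at most $d$ and does not vanish at $\lambda=0$, so it is real-rooted.

Letting $\eta\to0$, we see that $f(\tau(\lambda),\lambda)$, which is nonzero at
$\lambda=0$, is real-rooted. Since $\tau+\lambda=\alpha(\tau+1)+\beta\tau$, this
polynomial is the value of $\Psi(x,y,\alpha x+\beta y)$ at
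$(x,y)=(\tau+1,\tau)$. That form is therefore a product of real linear forms.
Its coefficients are nonnegative, so it lies in $\RR$.
\end{proof}

Recall that a real polynomial is {\em stable} if it is identically zero or has
no zero with all variables in $\HH$. Stability is preserved by partial
differentiation and by setting a variable equal to a real
number~\cite[Lemma~2.4]{w2}. It is also preserved by $D$, as one sees by
differentiating $F(x+w,y+w,\omega)$ at $w=0$.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Let $E(x,y,z_1,\ldots,z_k)$ enumerate $\Q_{\m,T}$, with $x$ marking ascents, $y$
marking descents and $z_c$ marking plateaux with letter in $I_c$. We build the
words by inserting the letters in increasing order, as in~\cite{hv,lmz0}. A
block of $a$ copies of a new largest letter $j\in I_c$ replaces the weight of
the gap it enters by $xyz_c^{a-1}$. It does not affect the Stirling condition at
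smaller letters. If $j\in T$, all copies of $j$ must enter one gap. If
$j\notin T$, they may be spread over any $b$ gaps, in $\binom{m_j-1}{b-1}$ ways.
Put $\mathcal D=\partial_x+\partial_y+\sum_c\partial_{z_c}$, and give the single
gap of the empty word the weight $x$. Then $E$ is obtained from $x$ by applying,
for $j=1,\ldots,n$ in turn, the operator
$$
xyz_c^{m_j-1}\mathcal D\quad(j\in T)\qquad\text{or}\qquad
\sum_{b=1}^{m_j}\binom{m_j-1}{b-1}(xy)^bz_c^{m_j-b}\frac{\mathcal D^b}{b!}
\quad(j\notin T).
$$
Define
$$
\Psi(x,y,z)=[\omega_1^{i_1}\cdots\omega_k^{i_k}]\,
E(x,y,z+\omega_1,\ldots,z+\omega_k).
$$
This is a form with nonnegative coefficients, and $\Psi(x,y,0)$ is the left side
of~\eqref{eq:gamma}. In particular $\Psi(x,y,0)\ne0$.

Fix $\lambda\in[0,1]$. Under the substitution
$z_c=\lambda x+(1-\lambda)y+\omega_c$, the operator $\mathcal D$ becomes $D$,
and $\omega_c$ occurs only in the operators of the letters in $I_c$. We may
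therefore extract coefficients one interval at a time. Put
$\ell=\lambda x+(1-\lambda)y+\omega$ and $F^{(0)}=x$. To obtain $F^{(c)}$, apply
to $F^{(c-1)}$ the operators $xy\ell^{m_j-1}D$ (if $I_c\subseteq T$) or
$\mathsf T_{m_j,\ell}$ (otherwise) for $j\in I_c$ in increasing order, and take
the coefficient of $\omega^{i_c}$. Then
$$
F^{(k)}=\Psi(x,y,\lambda x+(1-\lambda)y)\ne0.
$$
So every $F^{(c)}$ is a nonzero form with nonnegative coefficients, and it is
divisible by $xy$ when $c\ge1$. We show by induction on $c$ that
$F^{(c)}\in\RR$.
\begin{itemize}
\item Suppose that $I_c\subseteq T$. Here we argue as in~\cite{lmz0}. The form
$F^{(c-1)}$ is stable. The operators $xy\ell^{m_j-1}D$ preserve stability, and
so does the extraction of a coefficient in $\omega$. Hence $F^{(c)}(t,1)$ is
real-rooted.
\item Suppose that $I_c=\{a,\ldots,b\}$ is disjoint from $T$. Write
$F^{(c-1)}=xG$. By Lemma~\ref{lem:had}(4),
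$$
F^{(c)}=x\,[\omega^{i_c}]\bigl(G*(y\ell^{m_a-1})*\cdots*(y\ell^{m_b-1})\bigr).
$$
Either $G=1$ and it can be omitted, or $G$ is a positive multiple of a product
of links that includes $y$. Theorem~\ref{thm:key}(i) gives $F^{(c)}\in\RR$.
\end{itemize}
Lemma~\ref{lem:plane} now gives $\Psi(x,y,0)\in\RR$. Reversal of words preserves
$\Q_{\m,T}(\ii)$ and exchanges ascents with descents. So the descent polynomial
equals $\Psi(t,1,0)$, and it is real-rooted.

To prove~\eqref{eq:gamma} we use an action of Foata--Strehl type~\cite{fs}.
Actions of this kind were given for words in~\cite{lmz}, and we follow the
version for trees in~\cite{cfy}. A nonempty word with smallest letter $a$
factors uniquely as
$$
B_0R_1B_1\cdots R_sB_s,
$$
where $R_1,\ldots,R_s$ are the maximal runs of $a$. Only $B_0$ and $B_s$ can be
empty. Factoring the nonempty $B$'s recursively encodes the word bijectively as
a tree, with one node for each factorization. Ascents correspond to nodes with
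$B_0$ empty, and descents to nodes with $B_s$ empty. A descent is unbalanced
exactly when $B_0$ is nonempty at its node.

At a node where exactly one of $B_0$ and $B_s$ is empty, we may exchange the
two. These exchanges are commuting involutions. They preserve all runs, and
hence the numbers of plateaux. They also preserve the Stirling condition at each
$j$, which says that only one node has smallest letter $j$. Every orbit in
$\Q_{\m,T}(\ii)$ contains exactly one word without unbalanced descents. If that
word has $j$ descents, then $j$ nodes have both $B_0$ and $B_s$ empty, and
$d-2j$ nodes have exactly one of them empty. The orbit thus contributes
$(xy)^j(x+y)^{d-2j}$, which proves~\eqref{eq:gamma}.

Finally, a nonreal zero of $\sum_j\gamma_jt^j$ could be written as $u/(1+u)^2$
with $u$ nonreal. By~\eqref{eq:gamma}, $u$ would be a zero of the descent
polynomial, which is impossible.
\end{proof}

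\section{Interlacing}\label{sec:int}

Parts (ii) and (iii) of Theorem~\ref{thm:key} give further information about
unrestricted multipermutations. Let $f$ and $g$ be nonzero polynomials whose
zeros are real and nonpositive. We say that $f$ {\em interlaces} $g$ if, for
every $t<0$ with $f(t)g(t)\ne0$, the number of zeros of $g$ in $(t,0]$ exceeds
that of $f$ by $0$ or $1$, counting multiplicities. In other words, the zeros
$r_a$ of $g$ and $s_a$ of $f$ alternate as
$r_1\ge s_1\ge r_2\ge s_2\ge\cdots$.

\begin{theorem}\label{thm:int}
Let $\m'$ be obtained from $\m$ by increasing one entry by $1$. Then
$A_{\m,i+1}(t)$ interlaces $A_{\m,i}(t)$, and $A_{\m,i}(t)$ interlaces
$A_{\m',i}(t)$, provided in each case that both polynomials are nonzero.
\end{theorem}

\begin{proof}
Put $\Psi_{\m,i}=[\omega^i]A_{\m}(x,y,z+\omega)$, so that
$\Psi_{\m,i}(t,1,0)=A_{\m,i}(t)$. With
$\ell=\lambda x+(1-\lambda)y+\omega$, the proof of Theorem~\ref{thm:main} shows
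that
\begin{equation}\label{eq:psi}
\Psi_{\m,i}(x,y,\lambda x+(1-\lambda)y)
=x\,[\omega^i]\bigl((y\ell^{m_1-1})*\cdots*(y\ell^{m_n-1})\bigr).
\end{equation}
Let $(\Phi,\Psi)$ be either $(\Psi_{\m,i+1},\Psi_{\m,i})$ or
$(\Psi_{\m,i},\Psi_{\m',i})$. By Theorem~\ref{thm:key}, we have $\Phi\prec\Psi$
on each plane $z=\lambda x+(1-\lambda)y$ with $0\le\lambda\le1$. For $a,b\ge0$,
Lemma~\ref{lem:arg}(1) then shows that $\Psi+(ax+by)\Phi$ satisfies the
hypothesis of Lemma~\ref{lem:plane}.

Let $F=\Phi(x,y,0)$ and $G=\Psi(x,y,0)$. These lie in $\RR$ by
Theorem~\ref{thm:main}, and we have just seen that $G+(ax+by)F\in\RR$ for all
$a,b\ge0$. So at no $\xi\in\HH$ does $G/F$ take a value $-(a\xi+b)$. The
continuous function $\arg G-\arg F$ therefore never equals $\pi$ or
$\varphi-\pi$. Since it tends to $0$ as $\xi\to1$, we get
$$
\varphi-\pi<\arg G-\arg F<\pi\qquad\text{on }\HH.
$$
Let $\xi$ tend to a negative number $t$ at which neither form vanishes. Then
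$\varphi\to\pi$, while $\arg F$ tends to $\pi$ times the number of zeros of
$F(\cdot,1)$ in $(t,0]$, and likewise for $G$. The count for $G$ thus exceeds
the count for $F$ by $0$ or $1$.
\end{proof}

One may also weight the plateaux instead of fixing their number. Since
$\Psi_{\m,0}=A_{\m}$, formula~\eqref{eq:psi}, Theorem~\ref{thm:key}(i) and
Lemma~\ref{lem:plane} give the following statement. Its case $c=1$ is Simion's
theorem~\cite{si}.

\begin{corollary}
If $\alpha,\beta\ge0$ and $\alpha+\beta\le1$, then
$A_{\m}(x,y,\alpha x+\beta y)\in\RR\cup\{0\}$. In particular,
$\sum_{\pi\in\S_{\m}}c^{\plat(\pi)}t^{\des(\pi)}$ has only real zeros for
$0<c\le1$.
\end{corollary}

When $T$ is neither empty nor all of $[n]$, Theorem~\ref{thm:main} prescribes
the number of plateaux separately on each interval of a $T$-partition. For such
$T$ we do not know whether real-rootedness always survives when only the total
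number of plateaux is prescribed.

\end{document}
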